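\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\sr}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Block Hankel Determinants and Rigid Systems]{Product Formulas for Block Hankel Determinants and Rigid Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hankel determinants of the ternary tree numbers factor because of Gauss's continued fraction for hypergeometric series. We show that the property responsible for this is rigidity. Every Fuchsian system with diagonalizable, nonresonant residues has a family of block Hankel (Hermite--Pad\'e) determinants. For rigid systems, of any rank and with any number of singular points, we evaluate the whole family, up to sign and the normalization of the solutions, by a single product formula. Its factors correspond to the ways of writing a multiple of the spectral type as a sum of two rigid types. Gauss's evaluation is the first case, and MacMahon's product for plane partitions appears as a limit. Conversely, we prove that no such formula exists for any other spectral type. We also extend Somos's determinants to $(r+1)$-ary trees, obtaining product formulas for families of nonintersecting paths for every $r$.
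\end{abstract}
\maketitle

\noindent{\small {\em Mathematics Subject Classifications}: Primary 15A15, Secondary 05A15, 16G20, 34M35, 41A21}

\section{Introduction}

Write $a_n=\frac1{2n+1}\binom{3n}{n}$ for the ternary tree numbers, and let $U_n$ and $V_n$ be the determinants of the $n\times n$ matrices $(a_{i+j})$ and $(a_{i+j+1})$. These sequences begin
$$
\begin{array}{r|rrrrrr}
n&1&2&3&4&5&6\\ \hline
U_n&1&2&11&170&7429&920460\\
V_n&1&3&26&646&45885&9304650
\end{array}
$$
Somos guessed that they count symmetry classes of plane partitions and of alternating sign matrices. The product formulas needed to confirm this were proved by Tamm \cite{tamm} from Gauss's continued fraction; see also \cite{err}. Gessel and Xin \cite{gx} obtained further evaluations from the same source, among them one for the number of all alternating sign matrices. They also observed that the Hankel determinants for $(r+1)$-ary trees do not factor when $r\ge3$.

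This raises the question of what is special about Gauss's equation, and which other differential equations lead to product formulas. We answer it for Fuchsian systems
\begin{equation}\label{e-sys}
Y'=A(x)Y,\qquad A(x)=\sum_{a=1}^p\frac{A_a}{x-t_a},\qquad \sum_{a=1}^pA_a=-\lambda_\infty I.
\end{equation}
Here the $t_a$ are distinct and the $A_a$ are complex $m\times m$ matrices. (A general residue at infinity can be moved to a finite point by a fractional linear change of $x$.) Throughout the paper, $A_a$ is diagonalizable, with eigenvalues $\lambda_{a,1},\dots,\lambda_{a,d}$, no two of which differ by an integer. Their multiplicities $m_{a,j}$ are allowed to be zero. We call $\lambda=(\lambda_\infty;\lambda_{a,j})$ the \emph{exponents} and $\alpha=(m;m_{a,j})$ the \emph{type} of the system.

In general, a type is a vector $\beta=(\beta_\infty;\beta_{a,j})$ of nonnegative integers with $\sum_j\beta_{a,j}=\beta_\infty\ge1$ for each $a$, and $\beta_\infty$ is its \emph{rank}. We write
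$$\beta\cdot\lambda=\beta_\infty\lambda_\infty+\sum_{a,j}\beta_{a,j}\lambda_{a,j},\qquad
(\beta,\beta^*)=\sum_{a,j}\beta_{a,j}\beta^*_{a,j}-(p-2)\beta_\infty\beta^*_\infty .$$
Taking traces in \eqref{e-sys} gives $\alpha\cdot\lambda=0$. The system is \emph{irreducible} if the $A_a$ have no common invariant subspace other than $0$ and $\C^m$. Up to conjugation, the irreducible systems with given type and exponents depend on $2-(\alpha,\alpha)$ parameters. An irreducible system with $(\alpha,\alpha)=2$ is called \emph{rigid}, and so is its type. The hypergeometric and Jordan--Pochhammer systems are rigid, and there are infinitely many other families \cite{katz,oshima,simpson}.

Near $t_a$ the system has solutions $(x-t_a)^{\lambda_{a,j}}\Phi_{a,j}(x)$, where $\Phi_{a,j}$ is an $m\times m_{a,j}$ matrix of power series and the columns of $\Phi_{a,j}(t_a)$ are a basis of the eigenspace. An \emph{index} is an integer vector $n=(n_\infty;n_{a,j})$ with $\alpha\cdot n=0$. If all $n_{a,j}\ge0$ and $N=-n_\infty$, the Hermite--Pad\'e conditions
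\begin{equation}\label{e-hp}
P(x)\Phi_{a,j}(x)=O\bigl((x-t_a)^{n_{a,j}}\bigr)\quad\text{for all $a,j$}
\end{equation}
are $mN$ linear equations for a row vector $P$ of $m$ polynomials of degree less than $N$. Let $D(n)$ be their determinant. When only one solution is involved, $D(n)$ is essentially a block Hankel determinant, and for $m=2$ an ordinary one.

With $(x)_l=\Gamma(x+l)/\Gamma(x)$, define $\sr xk$ for all integers $k$ by $\sr x0=1$ and $\sr x{k+1}=(x+1)_k\sr xk$. Thus for $k\ge0$,
$$\sr xk=\prod_{i=1}^{k-1}(x+i)^{k-i},\qquad \sr x{-k}=\prod_{i=0}^{k-1}(x-i)^{k-i}.$$
For functions of an index, we write $D\doteq F$ if $D(n)=\pm\chi(n)F(n)$ for all $n$, where $\chi$ is a homomorphism from the group of indices to $\C^\times$. Such a factor cannot be avoided, because multiplying a column of $\Phi_{a,j}$ by $c$ multiplies $D(n)$ by $c^{n_{a,j}}$.

Our main result, Theorem \ref{t-main}, is that for a rigid system
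\begin{equation}\label{e-main}
D(n)\doteq\prod_{a<b}(t_a-t_b)^{Q_{ab}(n)}\;
\frac{\displaystyle\prod_{\beta+\beta^*=k\alpha}\sr{\beta\cdot\lambda}{\beta\cdot n}^{\,k}}
{\displaystyle\prod_{a}\prod_{i<j}\sr{\lambda_{a,i}-\lambda_{a,j}}{n_{a,i}-n_{a,j}}^{\min(m_{a,i},m_{a,j})}},
\end{equation}
provided that none of the numbers $\beta\cdot\lambda$ is an integer. The upper product is over the unordered pairs $\{\beta,\beta^*\}$ of distinct rigid types whose sum is a multiple $k\alpha$ of $\alpha$. There are finitely many such pairs, and either member of a pair may be used. The $Q_{ab}$ are integral quadratic forms with $Q_{ab}(\lambda)=\tr(A_aA_b)$.

Some cases are classical. Explicit Hermite--Pad\'e formulas for binomial and generalized hypergeometric functions go back to Mahler \cite{mahler} and Nesterenko \cite{nest}, and the hypergeometric type also underlies the explicit expansions of tau functions in \cite{gil}. Determinants like $D(n)$ are known to be ratios of isomonodromic tau functions \cite{jm,imt}. The closest earlier result for all rigid types is due to Oshima \cite{oshima}, who expressed connection coefficients as products of gamma functions indexed by decompositions into rigid types. Like him, we argue by induction along Katz's middle convolution \cite{katz,dr}, organized by the root system of Crawley-Boevey \cite{cb2}. What we have to supply is the effect of a middle convolution on the determinants.

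In Section 2, we define $D(n)$ for all indices and give four rules for transforming determinants of this kind. In Section 3, we combine the rules with the Laplace transform to relate the determinants of a system to those of its middle convolution. This identity does not require rigidity.

In Section 4 we prove \eqref{e-main}. In Section 5 we specialize it to block Hankel determinants, and we take a limit that gives an analogue of MacMahon's product for every rigid type.

In Section 6 we prove the converse (Theorem \ref{t-conv}). For a type that is not rigid, some $D(n)$ is forced to vanish on some system with generic exponents, and this excludes a product formula.

In Section 7 we return to trees. We find $r$ sequences of block Hankel determinants for $(r+1)$-ary trees that count nonintersecting paths and have product formulas. For $r=2$ they are $U_n$ and $V_n$.

\section{Determinants and Spaces of Laurent Series}

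The determinants in this section are Pl\"ucker coordinates on Sato's Grassmannian (see \cite{sw}), but we need only finite-dimensional linear algebra. The \emph{principal part} of a Laurent series in $z$ is the sum of its terms with negative exponents.

\begin{dfn}
A subspace $\cV$ of $\C((z))^w$ is \emph{proper} if taking principal parts is a bijection from $\cV$ onto $(z^{-1}\C[z^{-1}])^w$.
\end{dfn}

Let $\cV$ be proper and let $n\in\Z^w$ have sum $0$. Choose integers $L_c\ge|n_c|$. The vectors $v\in\cV$ with $v_c=O(z^{-L_c})$ for all $c$ form a space of dimension $\sum L_c$. Let $\tau(n)$ be the determinant, in a fixed basis of this space, of the functionals $[z^l]v_c$ with $-L_c\le l<n_c$. We put
$$[\cV]_n=\tau(n)/\tau(0).$$
Using the basis with monomial principal parts, we see that $[\cV]_n$ is, up to sign, the following minor. Its rows correspond to the vectors with principal part $z^le_c$, where $n_c\le l<0$, and its columns to the functionals $[z^l]v_c$, where $0\le l<n_c$. So up to sign it does not depend on the $L_c$.

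\smallskip\noindent\textbf{Product Rule.}
Suppose that $n_c=k$ for all $c$ in some block of components. Multiplying this block by an invertible matrix $G(z)$ of power series multiplies $[\cV]_n$ by $\det G(0)^k$.

\smallskip\noindent\textbf{Coefficient Rule.}
Multiplying $[z^l]v_c$ by $(x+1)_l$ for all $l$, where $c$ is fixed and $x\notin\Z$, multiplies $[\cV]_n$ by $\sr x{n_c}$. Multiplying it by $(-1)^l/(x+1)_l$ multiplies $[\cV]_n$ by $\pm1/\sr x{n_c}$.

\smallskip\noindent\textbf{Shift Rule.}
Let $k\in\Z^w$ have sum $0$, and let $z^{-k}\cV$ be obtained by multiplying each component $v_c$ by $z^{-k_c}$. If $z^{-k}\cV$ is proper, then $[\cV]_k\ne0$ and
$$[\cV]_{k+n}=\pm[\cV]_k\,[z^{-k}\cV]_n.$$

\noindent\textbf{Deletion Rule.}
To \emph{delete} a block of components, restrict to the vectors with no principal part in that block, and then omit the block. If $n$ is zero on the block, this does not change $\pm[\cV]_n$.

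\smallskip
In the first two rules the functionals undergo a triangular or block triangular change, which preserves properness and has the stated effect on $\tau(n)/\tau(0)$. For the third, use the bounds $L_c+k_c$ for $z^{-k}\cV$. Then properness gives $\tau(k)\ne0$, and $[z^{-k}\cV]_n=\pm\tau(k+n)/\tau(k)$. The fourth follows from the description as a minor, and the space obtained by deletion is again proper.

Now we return to \eqref{e-sys}. At infinity there is a solution $x^{-\lambda_\infty}\Phi_\infty(x)$ with $\Phi_\infty=I+O(1/x)$. Let $P$ run through the row vectors of $m$ rational functions with poles only at the $t_a$ and $\infty$. Let $\cV$ consist of the resulting vectors with blocks
$$(P\Phi_{a,j})(t_a+z)\quad\text{for all }a,j,\qquad z^{-1}(P\Phi_\infty)(1/z).$$
Their principal parts determine, and are determined by, the partial fraction expansion of $P$. Hence $\cV$ is proper. For any index $n$ we define $D(n)=[\cV]_n$, where $n_{a,j}$ is repeated $m_{a,j}$ times and $n_\infty$ is repeated $m$ times. If all $n_{a,j}\ge0$, the rows of the minor come from polynomial vectors $P$ that are related to the monomials of degree less than $N$ by a unitriangular matrix. So this definition agrees up to sign with the one given by \eqref{e-hp}.

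For any vector $v=(v_\infty;v_{a,j})$, define $v^0$ by
$$v^0_{a,j}=v_{a,j}-v_{a,1},\qquad v^0_\infty=v_\infty+\sum_av_{a,1}.$$
Put $|v|_a=\sum_jm_{a,j}v_{a,j}$ and
$$R_{ab}(v)=v_{a,1}|v|_b+v_{b,1}|v|_a-mv_{a,1}v_{b,1}.$$

\begin{lem}\label{l-twist}
The system with residues $A_a^0=A_a-\lambda_{a,1}I$ has exponents $\lambda^0$, and its determinants $D^0$ satisfy
$$D(n)\doteq D^0(n^0)\prod_{a<b}(t_a-t_b)^{R_{ab}(n)}.$$
Moreover, $\tr(A_aA_b)=\tr(A^0_aA^0_b)+R_{ab}(\lambda)$.
\end{lem}

\begin{proof}
The statements about exponents and traces are immediate. The new solutions are the old ones multiplied by $\prod_a(x-t_a)^{-\lambda_{a,1}}$, so $D^0\doteq D$ by the product rule.

Let $k$ be the index with $k_\infty=-1$, $k_{a,j}=1$ for one value of $a$ and all $j$, and all other entries zero. Replacing $P$ by $(x-t_a)P$ shows that $z^{-k}\cV$ is obtained from $\cV$ by multiplying the blocks at $t_b$ by $t_b-t_a+z$ for $b\ne a$, and the block at infinity by $1-t_az$. By the shift and product rules, $D(k)\ne0$ and
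$$D(n+k)=\pm D(k)D(n)\prod_{b\ne a}(t_b-t_a)^{|n|_b}.$$
Also $R_{ab}(n+k)-R_{ab}(n)=|n|_b$, and the forms not involving $a$ are unchanged. Since $R_{ab}(n^0)=0$, the lemma follows by adding such indices to $n^0$, or subtracting them, until we reach $n$.
\end{proof}

\section{A Transformation from the Laplace Transform}

In this section we write $\mu=\lambda_\infty$. We assume that $\lambda_{a,1}=0$ for all $a$ and that none of the numbers $\lambda_{a,j}+\mu$ is an integer. In particular $\mu\notin\Z$.

We first recall the middle convolution. Let $w_a=m-m_{a,1}$ and $w=\sum w_a$. Let $B_a$ be the $m\times w_a$ matrix formed by the $\Phi_{a,j}(t_a)$ with $j\ge2$. Then $A_a=B_aC_a$ for a unique matrix $C_a$. We have $\ker C_a=\ker A_a$, and $\Lambda_a=C_aB_a$ is the diagonal matrix of the nonzero eigenvalues of $A_a$. Put the $B_a$ side by side to form $B$, and stack the $C_a$ to form $C$. Since $BC=-\mu I$, the $w\times w$ matrix $\Omega=CB$ has rank $m$ and satisfies $\Omega^2=-\mu\Omega$. Therefore $\Omega+\mu$ has rank $\tilde m=w-m$, and we may write
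$$\Omega+\mu=\tilde C\tilde B,\qquad \tilde B\tilde C=\mu I,$$
where $\tilde B$ is $\tilde m\times w$. Cut $\tilde B$ and $\tilde C$ into blocks $\tilde B_a$ and $\tilde C_a$ as before.

The \emph{middle convolution} is the system with residues $\tilde A_a=\tilde B_a\tilde C_a$. The matrix $\tilde C_a\tilde B_a=\Lambda_a+\mu$ is invertible, so $\tilde m\ge w_a$ for all $a$, and in particular $\tilde m\ge1$. It also follows that $\tilde A_a$ is diagonalizable. Its nonzero eigenvalues are $\lambda_{a,j}+\mu$ for $j\ge2$, with multiplicities $m_{a,j}$ and with the columns of $\tilde B_a$ as eigenvectors. Thus the new exponents are $\tilde\lambda$, where for a vector $v$ with all $v_{a,1}=0$ we put
\begin{equation}\label{e-tilde}
\tilde v_\infty=-v_\infty,\qquad \tilde v_{a,1}=0,\qquad \tilde v_{a,j}=v_{a,j}+v_\infty\quad(j\ge2).
\end{equation}
Since $\Omega$ and $\Omega+\mu$ have the same off-diagonal blocks,
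\begin{equation}\label{e-trace}
\tr(\tilde A_a\tilde A_b)=\tr(A_aA_b)\quad\text{for }a\ne b.
\end{equation}

\begin{thm}\label{t-mc}
Let $\tilde D$ denote the determinants of the middle convolution. On the indices with all $n_{a,1}=0$ we have
\begin{equation}\label{e-mc}
\frac{D(n)}{\sr\mu{n_\infty}^{m}}\prod_{a}\prod_{j\ge2}\sr{\lambda_{a,j}}{n_{a,j}}^{m_{a,j}}
\doteq
\frac{\tilde D(\tilde n)}{\sr{-\mu}{-n_\infty}^{\tilde m}}\prod_{a}\prod_{j\ge2}\sr{\tilde\lambda_{a,j}}{\tilde n_{a,j}}^{m_{a,j}}.
\end{equation}
\end{thm}

We shall show that both sides are determinants of a single space. It is well known that a middle convolution becomes a scalar shift after a Laplace transform; see \cite{harnad,boalch}. Accordingly, let $T$ be the diagonal matrix with $t_a$ repeated $w_a$ times, and consider the equation
\begin{equation}\label{e-birk}
\xi\,U'(\xi)=-(\xi T+\Omega)U(\xi).
\end{equation}

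Since $\mu\notin\Z$, there are unique solutions $\xi^\mu\Psi(\xi)$ and $\tilde\Psi(\xi)$ in which $\Psi$ and $\tilde\Psi$ are power series with $\Psi(0)=C$ and $\tilde\Psi(0)=\tilde C$. The square matrix $(C\ \tilde C)$ is invertible.

Next let $e$ be a standard basis vector in block $a$, and let $\nu$ be the corresponding entry of $\Lambda_a$. The formal series
\begin{equation}\label{e-formal}
\exp(-t_a\xi)\,\xi^{-\nu}\sum_{k\ge0}\theta_k\xi^{-k},\qquad\theta_0=e,
\end{equation}
satisfies \eqref{e-birk} if and only if $(T-t_a)\theta_{k+1}=(\nu+k-\Omega)\theta_k$ for all $k\ge0$. There is at most one such series. Indeed, the first nonzero coefficient $\theta_k$ of a difference of two of them has $k\ge1$, lies in block $a$, and is killed by the invertible matrix $\nu+k-\Lambda_a$. Existence will be seen in the next proof. Let $\Theta(z)$ be the $w\times w$ matrix whose columns are the series $\sum\theta_kz^k$, so that $\Theta(0)=I$.

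Let $u$ run through the row vectors of $w$ Laurent polynomials, and let $\cW$ consist of the vectors with the three blocks
$$z^{-1}u(1/z)\Theta(z),\qquad u(z)\Psi(z),\qquad u(z)\tilde\Psi(z).$$
The principal part of the first block corresponds to the polynomial part of $u$, and the principal parts of the other two correspond to the rest of $u$. So $\cW$ is proper.

\begin{lem}\label{l-laplace}
The left side of \eqref{e-mc} is $\pm[\cW]_{(n_{a,j};\,n_\infty;\,0)}$.
\end{lem}

\begin{proof}
Define the formal Laplace transform $\cL$, term by term, by
$$\cL\,(x-t)^s=\Gamma(s+1)\exp(-t\xi)\,\xi^{-s-1}\qquad(s\notin\Z).$$
We use $t=t_a$ for expansions at $t_a$, and $t=0$ for expansions at infinity. Then $\cL(f')=\xi\cL f$ and $\cL(xf)=-(\cL f)'$.

Let $Y$ be either a column of $(x-t_a)^{\lambda_{a,j}}\Phi_{a,j}$ with $j\ge2$, or the matrix $x^{-\mu}\Phi_\infty$. Put $E=(x-T)^{-1}C$ and $Z=EY$. Then $Y'=BZ$, so $((x-T)Z)'=\Omega Z$. It follows that $\cL Z$ satisfies \eqref{e-birk}. In the first case $Z$ begins with $\nu(x-t_a)^{\nu-1}e$, where $\nu=\lambda_{a,j}$, so $\cL Z$ is $\Gamma(\nu+1)$ times a series \eqref{e-formal}. In the second case $Z$ begins with $x^{-\mu-1}C$, so $\cL Z=\Gamma(-\mu)\xi^\mu\Psi$.

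Let $M$ be the space of those $P$ for which $P\Phi_{a,1}$ is regular at $t_a$ for every $a$. It contains the rows of $E$. It is closed under multiplication by $x$ and under $\nabla P=P'+PA$, since $(\nabla P)Y=(PY)'$ for every solution $Y$.

We claim that the rows of $E$ generate $M$ under these two operations. Multiplying them by the $x-t_a$ gives the rows of $C$, which has rank $m$, so we obtain all polynomial vectors. Now let $P\in M$, and let $k\ge1$ be the largest order of a finite pole of $P$. The coefficient of $(x-t_a)^{-k}$ in $P$ annihilates $\ker C_a$, so it is a combination of the rows of $C_a$. The coefficient of $(x-t_a)^{-k}$ in $\nabla^{k-1}\bigl(C_a/(x-t_a)\bigr)$ is
$$(\Lambda_a-1)(\Lambda_a-2)\cdots(\Lambda_a-k+1)\,C_a,$$
and the other finite poles of this matrix have order less than $k$. The factors $\Lambda_a-i$ are invertible, so we can lower $k$ by subtraction. The claim follows by induction.

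Next we show that for each $P\in M$ there is a $u$ such that $u\tilde\Psi$ is a power series and
\begin{equation}\label{e-Pu}
\cL(PY)=u\,\cL Z\quad\text{for all the solutions $Y$ above.}
\end{equation}
For a row of $E$, a constant $u$ works. If $u$ works for $P$, then $\xi u$ works for $\nabla P$. Also $-u'+u(T+\Omega/\xi)$ works for $xP$, because its product with any solution $U$ of \eqref{e-birk}, including $\tilde\Psi$, is $-(uU)'$. So the assertion follows from the claim.

Write $PY=\sum_lc_l(x-t_a)^{\nu+l}$ in the first case and $PY=\sum_lc_lx^{-\mu-1-l}$ in the second. Then $\sum c_lz^l$ is the corresponding part of the vector in $\cV$, and \eqref{e-Pu} says, in the two cases,
$$\sum_l(\nu+1)_l\,c_lz^l=z^{-1}u(1/z)\Theta(z)e,\qquad
\sum_l\frac{(-1)^l}{(\mu+1)_l}\,c_lz^l=u(z)\Psi(z).$$
Delete the blocks $(a,1)$ from $\cV$ and rescale the coefficients as in these formulas. We have shown that the resulting space is contained in the space obtained from $\cW$ by deleting its third block. Both spaces are proper, so they are equal. The lemma now follows from the deletion and coefficient rules.
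\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mc}]
The middle convolution also satisfies the assumptions of this section. Its equation \eqref{e-birk} has $\Omega+\mu$ in place of $\Omega$, and this only multiplies the solutions by $\xi^{-\mu}$. So it has the same matrix $\Theta$, while $\Psi$ and $\tilde\Psi$ change places. By Lemma \ref{l-laplace}, the right side of \eqref{e-mc} is $\pm[\cW]_{(n_{a,j}+n_\infty;\,0;\,-n_\infty)}$.

Let $k$ be $1$ on the first block of $\cW$ and $-1$ on the other two. Replacing $u$ by $\xi u$ shows that $z^{-k}\cW=\cW$. The two subscripts that we have found differ by $n_\infty k$. By the shift rule, the two sides of \eqref{e-mc} differ by the factor $\pm[\cW]_k^{\,n_\infty}$.
\end{proof}

\section{Reflections and the Product Formula}

We now recall the root system of \cite{cb2}. Consider the lattice of all integer vectors $\beta=(\beta_\infty;\beta_{a,j})$ with $\sum_j\beta_{a,j}=\beta_\infty$ for each $a$. It has a basis of \emph{simple roots}
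$$\gamma_0=e_\infty+\sum_ae_{a,1},\qquad \gamma_{a,j}=e_{a,j+1}-e_{a,j}\quad(1\le j<d).$$
In this basis $\beta$ has the coefficients $\beta_\infty$ and $\beta_{a,j+1}+\dots+\beta_{a,d}$, and their sum is the \emph{height} of $\beta$. The form $(\ ,\ )$ is the Cartan form of a star with center $\gamma_0$ and $p$ legs.

For a simple root $\gamma$, let $s_\gamma\beta=\beta-(\gamma,\beta)\gamma$. The \emph{real roots} are the images of the simple roots under the group generated by the $s_\gamma$. We use the standard facts that every real root is positive or negative, that $s_\gamma$ permutes the positive real roots other than $\gamma$, and that the reflection in any real root permutes the real roots. By \cite[Theorem 1]{cb2}, the rigid types are exactly the real roots of positive rank. The positive real roots of rank $0$ are the $e_{a,j}-e_{a,i}$ with $i<j$.

\begin{thm}\label{t-main}
Let $\alpha$ be a rigid type. There are finitely many pairs $\{\beta,\beta^*\}$ in \eqref{e-main}, and there are integral quadratic forms $Q_{ab}$ with the following property. For every rigid system of type $\alpha$ in which none of the numbers $\beta\cdot\lambda$ occurring in \eqref{e-main} is an integer, $Q_{ab}(\lambda)=\tr(A_aA_b)$ and \eqref{e-main} holds on the whole group of indices. In particular, no $D(n)$ vanishes.
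\end{thm}

The proof uses two lemmas. Call $\lambda$ \emph{generic} if $\beta\cdot\lambda\notin\Z$ for every lattice vector $\beta$ that is not a rational multiple of $\alpha$. We abbreviate $\sr{\beta\cdot\lambda}{\beta\cdot n}$ to $[\beta]$. Since $\sr{-x}{-k}=\pm x^k\sr xk$ and $\alpha\cdot\lambda=\alpha\cdot n=0$, we have
\begin{equation}\label{e-sym}
[k\alpha-\beta]=[-\beta]\doteq[\beta]\quad\text{if }\beta\cdot\lambda\ne0.
\end{equation}
It is convenient to work with
$$G(n)=D(n)\prod_a\prod_{i<j}[e_{a,j}-e_{a,i}]^{m_{a,j}}.$$

\begin{lem}\label{l-refl}
Consider a system of type $\alpha$ with generic exponents $\lambda$, and a simple root $\gamma$. If $\gamma=\gamma_0$, suppose that $\alpha$ is not a multiple of a type of rank $1$. Then there is a system of type $s_\gamma\alpha$, with generic exponents $\tilde\lambda$, such that
\begin{align}
G(n)&\doteq[\gamma]^{(\gamma,\alpha)}\,\tilde G(\tilde n)\prod_{a<b}(t_a-t_b)^{S_{ab}(n)},\label{e-refl}\\
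\tr(A_aA_b)&=\tr(\tilde A_a\tilde A_b)+S_{ab}(\lambda).\notag
\end{align}
Here $v\mapsto\tilde v$ is an integral linear map with $\beta\cdot\tilde v=(s_\gamma\beta)\cdot v$ for all lattice vectors $\beta$, and the $S_{ab}$ are integral quadratic forms depending only on $\alpha$ and $\gamma$.
\end{lem}

\begin{proof}
If $\gamma=\gamma_{a,j}$, interchange the labels $j$ and $j+1$ at $t_a$ and take $S_{ab}=0$. The only change in $G$ is that $[\gamma]^{m_{a,j+1}}$ becomes $[-\gamma]^{m_{a,j}}$. Since $(\gamma,\alpha)=m_{a,j+1}-m_{a,j}$, the result follows from \eqref{e-sym}.

If $\gamma=\gamma_0$, apply Lemma \ref{l-twist} and then the middle convolution, and take $S_{ab}=R_{ab}$. The numbers $\lambda^0_{a,j}+\lambda^0_\infty$ have the form $\beta\cdot\lambda$ with $\beta$ a type of rank $1$, so the assumptions of Section 3 hold. Define $\tilde v$ by applying \eqref{e-tilde} to $v^0$. Since $v^0_\infty=\gamma_0\cdot v$, we have
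$$\beta\cdot\tilde v=\beta\cdot v+\Bigl(\sum_a(\beta_\infty-\beta_{a,1})-2\beta_\infty\Bigr)\gamma_0\cdot v=(s_{\gamma_0}\beta)\cdot v.$$
Also $(\gamma_0,\alpha)=2m-w=m-\tilde m$, so the new type is $s_{\gamma_0}\alpha$. The factors of $G$ with $i\ge2$ are unchanged, and those with $i=1$ are the ones in \eqref{e-mc}. Hence \eqref{e-refl} follows from Theorem \ref{t-mc} and \eqref{e-sym}. The trace formula follows from \eqref{e-trace}.

In both cases the relation $\beta\cdot\tilde\lambda=(s_\gamma\beta)\cdot\lambda$ shows that $\tilde\lambda$ is generic.
\end{proof}

For a positive real root $\alpha$, let $\Pi(\alpha)$ be the set of unordered pairs of distinct positive real roots whose sum is a multiple of $\alpha$. If $\beta+\beta^*=k\alpha$, then expanding $(\beta^*,\beta^*)=2$ gives $k=(\beta,\alpha)$.

\begin{lem}\label{l-pairs}
Let $\gamma\ne\alpha$ be a simple root with $k=(\gamma,\alpha)>0$. Then $\Pi(\alpha)$ is the disjoint union of $s_\gamma\Pi(s_\gamma\alpha)$ and the single pair $\{\gamma,k\alpha-\gamma\}$.
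\end{lem}

\begin{proof}
The vector $k\alpha-\gamma$ is the negative of the reflection of $\gamma$ in $\alpha$, so it is a real root. It is positive and different from $\gamma$, because $\alpha$ involves a simple root other than $\gamma$. Thus $\Pi(\alpha)$ has exactly one pair containing $\gamma$. No pair in $\Pi(s_\gamma\alpha)$ contains $\gamma$, since $(\gamma,s_\gamma\alpha)<0$. The pairs not containing $\gamma$ are matched by $s_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
First consider any system with $(\alpha,\alpha)=2$ and generic exponents. We show, by induction on the height, that $\alpha$ is a real root, that $\Pi(\alpha)$ is finite, and that
\begin{equation}\label{e-G}
G(n)\doteq\prod_{a<b}(t_a-t_b)^{Q_{ab}(n)}\prod_{\{\beta,\beta^*\}\in\Pi(\alpha)}[\beta]^{(\beta,\alpha)},
\end{equation}
where the $Q_{ab}$ depend only on $\alpha$ and $Q_{ab}(\lambda)=\tr(A_aA_b)$.

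If $\alpha=\gamma_0$, then $\Pi(\alpha)$ is empty, $G=D$, $A_a^0=0$, and $D^0(n^0)=1$. So Lemma \ref{l-twist} gives the result. Suppose that $\alpha\ne\gamma_0$. If some $(\gamma_{a,j},\alpha)$ is positive, let $\gamma$ be the first such $\gamma_{a,j}$. Otherwise the multiplicities decrease weakly at each point, and we take $\gamma=\gamma_0$. In this case $(\gamma_0,\alpha)>0$ because $(\alpha,\alpha)>0$. Moreover $\alpha$ is not a multiple of a type of rank $1$, for such a multiple with decreasing multiplicities and $(\alpha,\alpha)=2$ would be $\gamma_0$. In either case $s_\gamma\alpha$ has smaller height, and Lemmas \ref{l-refl} and \ref{l-pairs} complete the induction.

By \eqref{e-sym}, the assertion \eqref{e-main} does not depend on the order of the eigenvalues, so we may assume that the multiplicities decrease weakly. Then $m_{a,j}=\min(m_{a,i},m_{a,j})$ for $i<j$. No root of rank $0$ occurs in $\Pi(\alpha)$, because $(e_{a,j}-e_{a,i},\alpha)\le0$. Hence \eqref{e-G} is \eqref{e-main}.

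Now take an arbitrary rigid system, and let $F(n)$ be the right side of \eqref{e-main}. Only scalars commute with all the $A_a$, so the map $(X_a)\mapsto\sum_a[X_a,A_a]$ is onto the matrices of trace zero. By the implicit function theorem, the system and its eigenvectors can be deformed to have any nearby exponents with $\alpha\cdot\lambda=0$. Thus our system is a limit of systems with generic exponents. The recursion for the coefficients of the $\Phi_{a,j}$ has only the denominators $l+\lambda_{a,j}-\lambda_{a,i}$ with $l\ge1$, and that for $\Phi_\infty$ has only the denominators $l$. So $D(n)$ varies continuously. In the limit we obtain the trace formula and
\begin{equation}\label{e-cocycle}
D(n+n^*)F(n)F(n^*)=\pm D(n)D(n^*)F(n+n^*)
\end{equation}
for all indices $n$ and $n^*$. By hypothesis $F$ never vanishes. Taking $n^*=-n$ shows that $D$ never vanishes. Hence $D/F$ is a homomorphism to $\C^\times/\{\pm1\}$, and it lifts to $\C^\times$ because the group of indices is free.
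\end{proof}

\begin{rem}
Identity \eqref{e-cocycle} holds even when some $\beta\cdot\lambda$ is an integer. The condition that none of them be an integer corresponds to Oshima's criterion for irreducible monodromy \cite{oshima}.
\end{rem}

\section{Block Hankel Determinants and MacMahon's Product}

Lemma \ref{l-pairs} gives an algorithm for listing the pairs in \eqref{e-main}: reduce $\alpha$ to $\gamma_0$ by reflections that lower the height, and record one pair at each step. Here are the counts for some well-known types, each written as a list of partitions.
$$
\begin{array}{l|l|c}
\text{system}&\text{type}&\text{pairs}\\ \hline
\text{hypergeometric}&1^m,\ 1^m,\ (m-1,1)&m^2\\
\text{Jordan--Pochhammer}&(m-1,1)\text{ at $m+1$ points}&m+2\\
\text{even family, rank }4&1111,\ 211,\ 22&14\\
\text{odd family, rank }5&11111,\ 221,\ 32&20\\
\text{Simpson's extra case}&111111,\ 222,\ 42&28
\end{array}
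$$

Suppose that $t_1=0$ and $m_{1,1}=1$. Let $\phi_1,\dots,\phi_m$ be the entries of $\Phi_{1,1}$, numbered so that $\phi_1(0)\ne0$, and put $f_h=\phi_h/\phi_1$. Define the block Hankel determinant
$$H_N=\det\bigl([x^{i+j+1}]f_h\bigr),$$
with rows $0\le i<(m-1)N$ and columns $(h,j)$, where $2\le h\le m$ and $0\le j<N$.

\begin{cor}\label{c-hankel}
Under the hypotheses of Theorem \ref{t-main}, there are nonzero constants $c$ and $\rho$ such that for all $N\ge0$,
$$H_N=\pm c^N\rho^{N^2}\prod_{\beta+\beta^*=k\alpha}\sr{\beta\cdot\lambda}{(m\beta_{1,1}-\beta_\infty)N}^{\,k}\Bigg/\prod_{\substack{j\ge2\\ m_{1,j}>0}}\sr{\lambda_{1,1}-\lambda_{1,j}}{mN}.$$
\end{cor}

\begin{proof}
Take $n_\infty=-N$, $n_{1,1}=mN$, and all other entries zero. The rows of the matrix for \eqref{e-hp} are the first $mN$ coefficients of the series $x^j\phi_h$. Dividing all these series by $\phi_1$ divides the determinant by $\phi_1(0)^{mN}$. The rows with $h=1$ become unit vectors, and what remains is $\pm H_N$.
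\end{proof}

For the type $(11,11,11)$ there are four factors with subscript $\pm N$ over one factor with subscript $2N$. This is the evaluation that comes from Gauss's continued fraction; compare \cite[Lemma 2.3]{gx}.

\begin{exa}
Consider the type $(1111,211,22)$ with $\lambda_\infty=0$. Let the eigenvalues at the three points be $u_1,u_2,u_3,u_4$; $v_0,v_0,v_1,v_2$; and $w_1,w_1,w_2,w_2$. Eight of the pairs have ranks $1$ and $3$, and six have ranks $2$ and $2$. Put $\sigma=u_1+v_0+w_1+w_2$. For the solution with exponent $u_1$ we get
$$H_N=\pm c^N\rho^{N^2}\prod_{i=1}^2\sr{u_1+v_0+w_i}{3N}
\prod_{j=2}^4\frac{\prod_{i=1}^2\sr{u_j+v_0+w_i}{-N}\,\sr{\sigma+u_j+v_i}{2N}}{\sr{u_1-u_j}{4N}}.$$
\end{exa}

Next let $D_0(n)$ be defined like $D(n)$, but with every $\Phi$ replaced by its constant term. For $n_{a,j}\ge0$ this is a confluent Vandermonde determinant for polynomial vectors. Write $h(k)=0!\,1!\cdots(k-1)!$.

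\begin{cor}\label{c-mac}
Assume the hypotheses of Theorem \ref{t-main}. Consider a cone of indices on which each $\beta\cdot n$ in \eqref{e-main} and each $n_{a,i}-n_{a,j}$ is either always nonnegative or always nonpositive. On this cone,
$$D_0(n)=\chi_0(n)\prod_{a<b}(t_a-t_b)^{Q_{ab}(n)}\,
\frac{\prod_{\beta+\beta^*=k\alpha}h(|\beta\cdot n|)^k}{\prod_a\prod_{i<j}h(|n_{a,i}-n_{a,j}|)^{\min(m_{a,i},m_{a,j})}},$$
where $\chi_0$, which may vanish, satisfies $\chi_0(n+n^*)=\pm\chi_0(n)\chi_0(n^*)$.
\end{cor}

\begin{proof}
Apply \eqref{e-cocycle} to the residues $\varepsilon A_a$, with the same eigenvectors, and let $\varepsilon\to0$. Then $D(n)\to D_0(n)$, and
$$\sr{\varepsilon x}k=\pm(\varepsilon x)^{\max(-k,0)}\bigl(h(|k|)+O(\varepsilon)\bigr).$$
The exponents $\max(-k,0)$ are linear functions of $n$ on the cone, so these powers cancel from \eqref{e-cocycle}.
\end{proof}

For the type $(11,11,11)$, let the three entries $n_{a,1}$ be $j+k$, $i+k$, and $i+j$, and let the $n_{a,2}$ be zero. The quotient in Corollary \ref{c-mac} becomes
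$$\frac{h(i)\,h(j)\,h(k)\,h(i+j+k)}{h(i+j)\,h(i+k)\,h(j+k)},$$
which is MacMahon's product for the plane partitions in an $i\times j\times k$ box.

\section{Types That Are Not Rigid}

The number $(\alpha,\alpha)$ is even, so an irreducible system that is not rigid has $(\alpha,\alpha)\le0$. For such types there is a topological reason for the determinants to have zeros.

\begin{thm}\label{t-conv}
Suppose that $(\alpha,\alpha)\le0$ and that there is a system of type $\alpha$ with generic exponents $\lambda$. Then there is a system with the same singular points, type, and exponents for which $D(n)=0$ for some index $n$.
\end{thm}

We need two results on representations of a quiver without oriented cycles. Call a dimension vector \emph{indivisible} if its entries have no common factor.
\begin{enumerate}
\item[(a)] (Kac \cite{kac}) If $\alpha$ is indivisible, has connected support, and satisfies $(\gamma,\alpha)\le0$ for all simple roots $\gamma$, then a general representation of dimension $\alpha$ has only scalar endomorphisms.
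\item[(b)] (King \cite{king}) For such an $\alpha$ there is an integral weight $\theta$ with $\theta(\alpha)=0$ for which a general representation is stable. If $\theta$ vanishes on no smaller nonzero dimension vector, then the stable representations have a projective moduli space $X$ of dimension $1-(\alpha,\alpha)/2$. It carries universal bundles $\mathcal E_i$, and the line bundle $\bigotimes_i(\det\mathcal E_i)^{\theta_i}$ or its dual (depending on the sign convention) is ample.
\end{enumerate}
Since stability is an open condition on $\theta$ and $\alpha$ is indivisible, the extra condition in (b) can be met by perturbing and rescaling $\theta$.

\begin{proof}[Proof of Theorem \ref{t-conv}]
A multiple of a type of rank $1$ has $(\alpha,\alpha)>0$. So Lemma \ref{l-refl} applies to $\alpha$ and to all its images under reflections. By \eqref{e-refl}, it takes a system with a vanishing determinant to another one. Applying the same reflection twice restores the type, and it restores the exponents up to adding scalars to the $A_a$, which does not affect vanishing. By lowering the height, we may therefore assume that $(\gamma,\alpha)\le0$ for all simple roots $\gamma$. For such an $\alpha$ we construct the required system directly. We may assume that $\alpha$ is indivisible, since otherwise we can take a direct sum of copies of a system for the indivisible type proportional to $\alpha$.

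Orient the star toward its center, and let $X$ be as in (b). It has positive dimension. In a stable representation all the arrows are injective, since otherwise there would be a direct summand supported on one leg. So a point of $X$ gives an $m$-dimensional space $\mathcal E$ with $p$ flags
$$\mathcal E=\mathcal E_{a,0}\supseteq\mathcal E_{a,1}\supseteq\dots\supseteq\mathcal E_{a,d}=0,$$
which are preserved simultaneously only by scalars. The quotient $\mathcal G_{a,j}=\mathcal E_{a,j-1}/\mathcal E_{a,j}$ has dimension $m_{a,j}$.

Consider the tuples $(A_a)$ such that $A_a$ preserves the $a$th flag and acts as $\lambda_{a,j}$ on $\mathcal G_{a,j}$. The affine map $(A_a)\mapsto\sum_aA_a+\lambda_\infty I$ takes them to endomorphisms of trace zero. It is onto, because an endomorphism that is orthogonal under the trace form to the image of its linear part preserves all the flags and is therefore scalar. So the tuples satisfying \eqref{e-sys} form a bundle of affine spaces over $X$. By a partition of unity this bundle has a continuous section. We obtain a continuous family of systems of type $\alpha$ with exponents $\lambda$, whose eigenspaces are identified with the $\mathcal G_{a,j}$.

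The number $D(n)$ depends on bases of $\mathcal E$ and of the eigenspaces. By the product rule, changing these bases by matrices $g$ and $g_{a,j}$ multiplies it by $(\det g)^{n_\infty}\prod(\det g_{a,j})^{n_{a,j}}$. Hence $D(n)$ is a continuous section of the dual of the line bundle
$$(\det\mathcal E)^{n_\infty}\otimes\bigotimes_{a,j}(\det\mathcal G_{a,j})^{n_{a,j}}.$$
Take $n_\infty=\theta_0$ and $n_{a,j}=\theta_{a,1}+\dots+\theta_{a,j-1}$. Then $\alpha\cdot n=\theta(\alpha)=0$, and the line bundle is the one in (b). It has nonzero degree on every curve in $X$, so it is not topologically trivial. Therefore $D(n)$ vanishes at some point of $X$.
\end{proof}

\begin{cor}
Suppose that there is an irreducible system of type $\alpha$ with generic exponents $\lambda$, and fix the points $t_a$. There is a nowhere vanishing function $F$ such that $D\doteq F$ for all irreducible systems with this type and these exponents if and only if $\alpha$ is rigid.
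\end{cor}

\begin{proof}
If $\alpha$ is rigid, we use Theorem \ref{t-main}. Conversely, if $F$ exists, then $D(n)D(-n)=\pm F(n)F(-n)\ne0$ on the irreducible systems. These are dense among all systems with the given type and exponents. For indivisible $\alpha$ this is clear, since an invariant subspace would have a type $\beta$ with $\beta\cdot\lambda=0$. In general it follows from \cite[Theorem 1.2]{cb1}, by which the variety of representations of a deformed preprojective algebra is irreducible whenever it contains a simple one, together with the correspondence in \cite{cb2}. So by continuity no $D(n)$ vanishes on any of these systems, and Theorem \ref{t-conv} gives $(\alpha,\alpha)=2$.
\end{proof}

\begin{rem}
The corollary concerns all the systems of a given type. It does not exclude an individual nonrigid system, such as a pullback of Gauss's equation, some of whose determinants factor.
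\end{rem}

\section{Nonintersecting Paths and $(r+1)$-ary Trees}

Let $r\ge2$, and let $g=1+xg^{r+1}$ be the generating function for $(r+1)$-ary trees. The elements of trace zero in the field $\C(x,g)$ form a space of dimension $r$ over $\C(x)$ that is closed under differentiation. Its monodromy is the reflection representation of the symmetric group on $r+1$ letters, which is of hypergeometric type and so is rigid. Every hyperplane in the field is a multiple of this space. This applies to the span of all but one of $1,g,\dots,g^r$.

So we should expect product formulas for block Hankel determinants that use all but one of $g,g^2,\dots,g^r$. These are ordinary Hankel determinants only when $r=2$. We now evaluate them by a direct argument, which also supplies the normalizing factor.

We consider paths with steps $(1,0)$ and $(0,1)$ that stay weakly below the line through the origin of slope $1/r$. Put
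$$M_i=(-ri,-i),\qquad E_\ell=\bigl(\ell-1,\lfloor(\ell-1)/r\rfloor\bigr).$$
It is classical that for $1\le k\le r$ there are $[x^{i+j}]g^k$ such paths from $M_i$ to $E_{rj+k}$.

\begin{thm}\label{t-paths}
Fix $s$ with $1\le s\le r$. Let $\ell_1<\dots<\ell_N$ be the first $N$ positive integers that are not congruent to $s$ modulo $r$, and let $q=\ell_N-N$. The number of $N$-tuples of nonintersecting paths from $M_0,\dots,M_{N-1}$ to $E_{\ell_1},\dots,E_{\ell_N}$ is
\begin{multline*}
Z_N=\prod_{j=0}^{q-1}\frac{j!\,(N+j)!}{(N+q-s-rj)!\,\bigl((r+1)j+s-1\bigr)!}\\
\times\prod_{0\le a<b\le q-1}\bigl((r+1)(N+b)-ra-s+1\bigr).
\end{multline*}
\end{thm}

For $r=2$ we get $V_N$ when $s=1$ and $U_N$ when $s=2$. For $r=3$ the formula gives the following numbers.
$$
\begin{array}{r|rrrrrr}
N&1&2&3&4&5&6\\ \hline
s=1&1&1&4&10&125&812\\
s=2&1&2&3&19&69&1302\\
s=3&1&1&3&6&55&273
\end{array}
$$

\begin{proof}
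For $\ell=rj+k$ with $1\le k\le r$, put $F_\ell=\sum_{i\ge0}\bigl([x^{i+j}]g^k\bigr)x^i$. All the endpoints lie in order on the boundary of the region, so by the theorem of Lindstr\"om, Gessel, and Viennot \cite{gv}, the number of $N$-tuples is $\det([x^{i}]F_{\ell_{j+1}})_{0\le i,j<N}$.

We have $F_k=g^k$ for $k\le r$, and
$$F_{\ell+r}=\frac{F_\ell-F_\ell|_{g=1}}{x},\qquad x=\frac{g-1}{g^{r+1}}.$$
Thus $F_\ell$ is a monic integer polynomial in $g$ of degree $\ell$ with no constant term, and it is divisible by $g^{r+1}$ if $\ell>r$. So $F_1,\dots,F_{N+q}$ are a basis of the integer polynomials of degree at most $N+q$ with no constant term. A second basis consists of
$$g(g-1)^i=x^i+\cdots\quad(0\le i<N),\qquad K_i=g^{i+1}(g-1)^N=O(x^N)\quad(0\le i<q).$$
Our determinant is therefore a minor of the matrix relating these bases. By Jacobi's theorem on complementary minors, it equals $|\det(c_j(K_i))_{0\le i,j<q}|$, where $c_j(F)$ is the coefficient of $F_{s+rj}$ in $F$.

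We claim that $c_j(F)=\CT(Fg^{-s}x^j)$, where $\CT$ is the constant term of a Laurent polynomial in $g$. For $F=g^k$ with $k\le r$ this is clear. For $F=F_{\ell+r}$, the right side is $0$ if $j=0$, and it is $\CT(F_\ell g^{-s}x^{j-1})$ if $j>0$. The claim follows by induction on $\ell$. It gives
$$c_j(K_i)=(-1)^{u(j)+i}\binom{N+j}{u(j)+i},\qquad u(y)=N+1-s-ry.$$
The signs can be removed from the rows and columns.

Put $v(y)=(r+1)y+s-1$, so that $u(j)+v(j)=N+j$. For $0\le j<q$, both $u(j)+q-1$ and $v(j)$ are nonnegative, and
$$\binom{N+j}{u(j)+i}=\frac{(N+j)!\;p_i(j)}{(u(j)+q-1)!\;v(j)!},\qquad
p_i(y)=\prod_{a=0}^{i-1}(v(y)-a)\prod_{b=i+1}^{q-1}(u(y)+b).$$
The remaining determinant is a case of \cite[Lemma 3]{kratt}, and is evaluated as follows. The $p_i$ have degree $q-1$, so $\det(p_i(y_j))$ is a constant times $\prod_{a<b}(y_b-y_a)$. If we choose $y_a$ with $v(y_a)=a$, the matrix is triangular, and the constant is seen to be
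$$\prod_{a<b}(r+1)\bigl(u(y_a)+b\bigr)=\prod_{a<b}\bigl((r+1)(N+b)-ra-s+1\bigr).$$
Setting $y_j=j$ instead gives the factor $\prod_jj!$, and the theorem follows.
\end{proof}

\end{document}
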